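\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}

\newcommand{\Rips}{\operatorname{Rips}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\numberwithin{equation}{section}

\title[Contractions onto shortest homology bases]{Contractions onto shortest homology bases of planar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Virk's conjecture that a planar metric graph admits a $1$-Lipschitz retraction onto each loop of a shortest homology basis. The result holds for all coefficients and for all compact, locally contractible geodesic spaces that embed in the sphere. Among graphs it characterizes planarity: every non-planar graph has edge lengths for which it fails.

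The retractions split off the persistent homology of a whole system of loops at once. We deduce that in any compact planar geodesic space, each one-dimensional Rips bar $(0,\ell/3]$ is accompanied, with at least the same multiplicity, by all the odd-dimensional bars of a circle of length $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

Retractions are among the oldest tools for comparing a space with a subspace: the homology of a retract is a direct summand of the homology of the whole space. For circles the question of existence has a classical answer. A simple closed curve in a complex is a retract precisely when some integral cohomology class takes the value one on it.

Persistent homology depends on a metric, and the corresponding tool is a \textbf{contraction}, i.e., a $1$-Lipschitz retraction. Contractions onto circles are particularly informative. By a theorem of Adamaszek and Adams \cite{AA}, the Rips complexes of a geodesic circle run through all odd-dimensional spheres as the scale grows. A contraction transfers this whole series of classes, the footprint of the circle in the terminology of \cite{V2}, to the ambient space. Topology alone no longer decides whether such a map exists.

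Virk \cite{V3} observed that a loop admitting a contraction has to belong to a shortest homology basis. He constructed a contraction of each metric graph onto its shortest cycle, and presented an example, suggested by Akopyan, in which another member of the basis admits none. He conjectured that \emph{a planar metric graph admits a contraction onto every loop of a shortest homology basis} \cite[Conjecture 5.6]{V3}.

In this paper we prove the conjecture and determine its scope.
\begin{itemize}
\item In a compact, locally contractible, planar geodesic space, a loop admits a contraction if and only if it belongs to a shortest homology basis. The condition does not depend on the coefficients (Theorem \ref{ThmMain}).
\item In any compact planar geodesic space, the one-dimensional barcode forces an explicit part of the barcode in each odd dimension, including multiplicities (Theorems \ref{ThmSplit} and \ref{ThmBars}).
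\item A graph satisfies the conclusion of the conjecture for all edge lengths if and only if it is planar (Theorem \ref{ThmConverse}). In a non-planar graph, the three-dimensional class of a basis loop may die earlier than it does in the loop itself (Proposition \ref{PropShort}).
\end{itemize}
Planarity is a purely topological assumption here. The first result thus also covers Riemannian and reversible Finsler metrics on a sphere with holes. The second also covers spaces with infinitely many holes, such as the Sierpi\'nski gasket.

Planarity enters the argument twice. First, a loop winding $m$ times around an annulus is at least $m$ times as long as the shortest essential loop. This yields a contraction onto any shortest loop separating two holes. Second, separating loops can be uncrossed. This shows that such loops account for all members of all shortest bases.

\textbf{Related work}:
The one-dimensional persistence of metric graphs and of geodesic spaces is described by shortest bases \cite{Gas,V1}. In higher dimensions, the bars of a loop are known to appear in the ambient barcode for a shortest cycle of a metric graph \cite{V3}, for graphs obtained by certain gluings of cycles along short paths \cite{Glue}, and for geodesic circles with suitable wide neighborhoods in a surface \cite{V2}. Our results require no such neighborhoods and put no bound on the overlaps of loops.

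For graphs, both steps of the argument have close precursors in combinatorics. Retractions of unweighted planar graphs onto cycles were studied by Quilliot \cite{Qui}, and Haney et al.\ \cite{Han} compute such a retraction of least stretch. Hartvigsen and Mardon \cite{HM} related minimum cycle bases of planar graphs to minimum cuts in the dual graph, and the idea of uncrossing minimum cuts is due to Gomory and Hu \cite{GH}. Section \ref{SectUncross} adapts these two ideas to curves in a geodesic space. The formula in Proposition \ref{PropContr} is the usual shortest path potential; its smooth counterpart is the duality between the stable norm and the comass \cite{Gro}. We give direct proofs of both steps, since our spaces need not be graphs.

The paper is organized as follows. Section \ref{SectPre} fixes notation and states the results we quote. Section \ref{SectGirdles} constructs contractions, and Section \ref{SectUncross} constructs independent systems of loops. The conjecture is proved in Section \ref{SectBases}. Sections \ref{SectBars} and \ref{SectCech} contain the consequences for persistent homology. Section \ref{SectNon} treats non-planar graphs.

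\section{Preliminaries}
\label{SectPre}

A metric space $(X,d)$ is \textbf{geodesic} if any two points $x,y$ are joined by a path of length $d(x,y)$. A \textbf{metric graph} is a finite connected graph with positive edge lengths and the resulting path metric. A compact space is \textbf{planar} if it is homeomorphic to a subset of $S^2=\CC\cup\{\infty\}$. We always fix such an embedding. Lengths are measured in $d$, and the length of a path $\gamma$ is denoted by $|\gamma|$.

We do not distinguish a loop from its reparametrizations, or a Jordan curve from its image. The length of a Jordan curve equals its one-dimensional Hausdorff measure $\HH$, and the image of any path $\gamma$ has measure at most $|\gamma|$ \cite[Section 2.6]{BBI}. A \textbf{geodesic circle} is an isometrically embedded copy of $\RR/\ell\ZZ$.

Let $G$ be a non-trivial Abelian group. Loops $\beta_1,\ldots,\beta_n$ of finite length form a \textbf{basis} of $H_1(X;G)$ if $(g_j)\mapsto\sum_j g_j[\beta_j]$ is an isomorphism $G^n\to H_1(X;G)$. A basis is \textbf{shortest} if its non-decreasing sequence of lengths is lexicographically minimal.

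\begin{Lem}
\label{LemCoeff}
Suppose $H_1(X;\ZZ)$ is free of rank $g$. Then a basis of $H_1(X;\ZZ)$ is a basis of $H_1(X;G)$, and a basis of $H_1(X;G)$ is a basis of $H_1(X;\QQ)$.
\end{Lem}

\begin{proof}
We have $H_1(X;G)=H_1(X;\ZZ)\otimes G$, which gives the first claim. The map $G^n\to H_1(X;G)\cong G^g$ is given by an integer matrix, which we may put in Smith normal form. If the map is bijective, this form has no zero column and no zero row. The matrix is then square and non-singular.
\end{proof}

For $r>0$, the \textbf{Rips complex} $\Rips(X,r)$ consists of the finite subsets of $X$ of diameter less than $r$. A $1$-Lipschitz map induces simplicial maps of Rips complexes at all scales, and these commute with the inclusions between scales. It therefore induces a morphism of the \textbf{persistence modules} $\{H_n(\Rips(\cdot,r);G)\}_{r>0}$.

\begin{Thm}[\cite{AA}]
\label{ThmAA}
For $\ell>0$ and $k=0,1,2,\ldots$ put
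$$
I_k(\ell)=\left(\frac{k\ell}{2k+1},\frac{(k+1)\ell}{2k+3}\right].
$$
Then $\Rips(\RR/\ell\ZZ,r)\simeq S^{2k+1}$ for $r\in I_k(\ell)$, and inclusions between scales in the same interval $I_k(\ell)$ are homotopy equivalences. For $r\geq\ell/2$ the complex is contractible.
\end{Thm}

If $X$ is compact and $G$ is a field, the persistence modules above are direct sums of interval modules \cite{LMO}. The intervals are called \textbf{bars}, and they form the \textbf{barcode}. By the Krull--Remak--Schmidt--Azumaya theorem the barcode is unique, and it contains, with multiplicities, the bars of any direct summand that is a finite sum of interval modules.

We next fix notation for winding numbers. For distinct $p,q\in S^2$ choose a M\"obius transformation $\mu$ with $\mu(p)=0$ and $\mu(q)=\infty$, and put
$$
u_{pq}=\frac1{2\pi}\arg\mu\colon S^2\setminus\{p,q\}\to\RR/\ZZ.
$$
For a loop $\gamma$ missing $p$ and $q$, let $\omega_{pq}(\gamma)$ be the degree of $u_{pq}\circ\gamma$. Setting $\omega_{pp}=0$, we have
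\begin{equation}
\label{EqAdd}
\omega_{pq}+\omega_{qs}=\omega_{ps}.
\end{equation}
On a Jordan curve, $\omega_{pq}$ equals $\pm1$ if the curve separates $p$ from $q$, and $0$ otherwise. We will use three further classical facts.

\begin{Thm}
\label{ThmPlane}
The following hold.
\begin{enumerate}
\item \textup{(Alexander duality, see \cite{Hat}.)} Let $Y\subsetneq S^2$ be non-empty, compact, connected and locally contractible. Then $S^2\setminus Y$ has finitely many components. If $p_0,\ldots,p_g$ are points chosen one from each component, then $(\omega_{p_1p_0},\ldots,\omega_{p_gp_0})\colon H_1(Y;\ZZ)\to\ZZ^g$ is an isomorphism.
\item \textup{(Hopf's chord theorem \cite{Hopf}.)} If a compact connected subset of $\CC$ contains two points with difference $v$, then for each integer $m\geq1$ it contains two points with difference $v/m$.
\item \textup{(Ker\'ekj\'art\'o \cite{Ker}.)} If two Jordan curves in $S^2$ have at least two common points, then the boundary of each component of the complement of their union is a Jordan curve.
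\end{enumerate}
\end{Thm}

\section{Contractions onto girdles}
\label{SectGirdles}

In this section we construct a contraction onto any shortest loop separating two holes. Throughout Sections \ref{SectGirdles}--\ref{SectCech}, $X\subset S^2$ is a compact planar geodesic space.

\begin{Def}
For $p,q\in S^2\setminus X$ define
$$
\lambda(p,q)=\inf\{|\gamma| : \gamma\text{ is a loop in $X$ with }\omega_{pq}(\gamma)\neq0\},
$$
where $\inf\emptyset=\infty$. A loop of finite length attaining this infimum is a \textbf{girdle} of $(p,q)$.
\end{Def}

The map $u_{pq}$ is uniformly continuous on $X$, so $\lambda(p,q)>0$. The function $\lambda$ is symmetric, and \eqref{EqAdd} implies
\begin{equation}
\label{EqUltra}
\lambda(p,s)\geq\min\{\lambda(p,q),\lambda(q,s)\}.
\end{equation}

\begin{Lem}
\label{LemGirdle}
Suppose $\ell=\lambda(p,q)$ is finite. Then:
\begin{enumerate}
\item the pair $(p,q)$ has a girdle, and each of its girdles is a Jordan curve separating $p$ from $q$;
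\item each loop $\gamma$ in $X$ satisfies $|\gamma|\geq\ell\,|\omega_{pq}(\gamma)|$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Parametrize a minimizing sequence of loops with constant speed. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly. The winding number is locally constant and length is lower semicontinuous, so the limit is a girdle. If the arc length parametrization of a girdle were not injective, the girdle would split into two shorter loops. One of them would have non-zero winding number, which is impossible.

(2) We may assume $|\gamma|<\infty$, and we use induction on $\lfloor|\gamma|/\ell\rfloor$. Orient $\gamma$ so that $m=\omega_{pq}(\gamma)\geq0$. For $m\leq1$ the claim holds by definition. This includes the base case $|\gamma|<\ell$.

Let $m\geq2$. The endpoints of a continuous branch $\tilde\gamma$ of $\frac1{2\pi i}\log(\mu\circ\gamma)$ differ by $m$. By Theorem \ref{ThmPlane}(2) there are parameters $s,t$ with $\tilde\gamma(t)-\tilde\gamma(s)=1$. Then $\gamma(s)=\gamma(t)$, and cutting at these parameters splits $\gamma$ into two loops. Their winding numbers are $1$ and $m-1$ if $s<t$, and $-1$ and $m+1$ if $t<s$. In either case both are non-zero. Each of the two loops therefore has length at least $\ell$, and hence at most $|\gamma|-\ell$. The inductive hypothesis gives $|\gamma|\geq\ell+(m-1)\ell$.
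\end{proof}

\begin{Prop}
\label{PropContr}
Let $\alpha$ be a girdle of $(p,q)$. Then $\alpha$ is a geodesic circle, and there is a contraction $f\colon X\to\alpha$ with the following property. If $\beta\subset X$ is a geodesic circle with $\omega_{pq}(\beta)=0$, then $f|_\beta$ is a composition of $1$-Lipschitz maps $\beta\to\RR\to\alpha$.
\end{Prop}

\begin{proof}
Put $\ell=|\alpha|$ and $u=u_{pq}$. For a path $\eta$ in $X$, let $\Delta(\eta)\in\RR$ be the increment of a continuous lift of $u\circ\eta$. Fix $x_0\in X$ and define
$$
h(x)=\inf\{|\eta|-\ell\Delta(\eta) : \eta\text{ is a path of finite length from $x_0$ to $x$}\}.
$$
Let $\zeta$ be a geodesic from $x$ to $x_0$. Lemma \ref{LemGirdle}(2), applied to $\eta$ followed by $\zeta$, gives $|\eta|-\ell\Delta(\eta)\geq\ell\Delta(\zeta)-|\zeta|$. Thus $h(x)$ is finite.

Let $\xi$ be a geodesic from $x$ to $y$. Appending $\xi$ to paths ending at $x$, and its reverse to paths ending at $y$, we obtain
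\begin{equation}
\label{EqLip}
|h(y)-h(x)+\ell\Delta(\xi)|\leq d(x,y).
\end{equation}
Consequently the map
$$
F=h+\ell u\colon X\to\RR/\ell\ZZ
$$
is $1$-Lipschitz. As $y\to x$ we have $\Delta(\xi)\to0$, so \eqref{EqLip} also shows that $h$ is continuous. Hence $F$ is homotopic to $\ell u$, and $F\circ\gamma$ has degree $\omega_{pq}(\gamma)$ for each loop $\gamma$.

Let $a\colon\RR/\ell\ZZ\to X$ parametrize $\alpha$ by arc length, oriented so that $\omega_{pq}(a)=1$. A lift $\varphi\colon\RR\to\RR$ of $F\circ a$ is $1$-Lipschitz and satisfies $\varphi(t+\ell)=\varphi(t)+\ell$. The function $t-\varphi(t)$ is non-decreasing and periodic, hence constant. After adding a constant to $F$ we have $F\circ a=\mathrm{id}$. Since both maps are $1$-Lipschitz, $a$ is an isometric embedding and $f=a\circ F$ is a contraction.

Finally, if $\omega_{pq}(\beta)=0$, then $F|_\beta$ lifts to $\RR$. The lift does not increase the lengths of paths, so it is $1$-Lipschitz on the geodesic space $\beta$.
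\end{proof}

\section{Triangular systems of girdles}
\label{SectUncross}

In this section we show that there are sufficiently many independent girdles. Some care is required because girdles may cross and may have equal lengths. For a Jordan curve $\alpha$ and a point $p\notin\alpha$, let $D_\alpha(p)$ be the component of $S^2\setminus\alpha$ containing $p$.

\begin{Lem}[Uncrossing]
\label{LemUncross}
Let $p,q\in S^2\setminus X$, and let $\alpha,\beta\subset X$ be Jordan curves of finite length, each separating $p$ from $q$. Then there are Jordan curves $\gamma,\gamma'\subset X$ with
$$
D_\gamma(p)\subset D_\alpha(p)\cap D_\beta(p),\qquad
D_{\gamma'}(q)\subset D_\alpha(q)\cap D_\beta(q),
$$
and $|\gamma|+|\gamma'|\leq|\alpha|+|\beta|$.
\end{Lem}

\begin{proof}
Suppose first that $\alpha$ and $\beta$ have at most one common point. Then $\beta\setminus\alpha$ is connected, and by the symmetry between $p$ and $q$ we may assume it lies in $D_\alpha(q)$. The connected set $D_\alpha(p)$ misses $\beta$, so $D_\alpha(p)\subset D_\beta(p)$. Passing to the complements of the closures gives $D_\beta(q)\subset D_\alpha(q)$. Take $\gamma=\alpha$ and $\gamma'=\beta$.

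Otherwise, let $U$ and $V$ be the components of $S^2\setminus(\alpha\cup\beta)$ containing $p$ and $q$. By Theorem \ref{ThmPlane}(3), $\gamma=\partial U$ and $\gamma'=\partial V$ are Jordan curves in $\alpha\cup\beta$. We have $D_\gamma(p)=U$ and $D_{\gamma'}(q)=V$, which gives the inclusions. A point of $\gamma\cap\gamma'$ lies in the closures of both sides of $\alpha$, hence on $\alpha$, and likewise on $\beta$. Therefore
$$
|\gamma|+|\gamma'|=\HH(\gamma\cup\gamma')+\HH(\gamma\cap\gamma')
\leq\HH(\alpha\cup\beta)+\HH(\alpha\cap\beta)=|\alpha|+|\beta|.
$$
\end{proof}

\begin{Def}
A \textbf{triangular system} consists of pairs $e_1,\ldots,e_g$ of points of $S^2\setminus X$ and of a girdle $\alpha_i$ of each $e_i$, such that $|\alpha_1|\leq\cdots\leq|\alpha_g|$ and
$$
\omega_{e_i}(\alpha_i)=1,\qquad\omega_{e_i}(\alpha_j)=0\quad\text{for }j<i.
$$
The system \textbf{spans} a finite set $P$ if the $e_i$ are the edges of a tree with vertex set $P$.
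\end{Def}

\begin{Prop}
\label{PropTri}
Let $P\subset S^2\setminus X$ be a non-empty finite set with $\lambda(p,q)<\infty$ for all distinct $p,q\in P$. Then some triangular system spans $P$.
\end{Prop}

\begin{proof}
We use induction on the size of $P$. A single point is spanned by the empty system. Otherwise let $\ell$ be the least value of $\lambda$ on $P\times P$. By \eqref{EqUltra}, the condition $\lambda(p,q)>\ell$ is an equivalence relation on $P$. Denote its classes by $P_0,\ldots,P_m$, where $m\geq1$, and choose $s_i\in P_i$. Note that $\lambda(s_i,s_j)=\ell$ for $i\neq j$.

\textbf{Step 1: girdles between the classes.}
For a Jordan curve $\alpha\subset X$, let $A(\alpha)$ be the set of indices $j$ for which $\alpha$ separates $s_j$ from $s_0$. For $i=1,\ldots,m$ put $e_i=(s_i,s_0)$, and choose a girdle $\alpha_i$ of $e_i$ for which $A(\alpha_i)$ has the fewest elements. Orient it so that $\omega_{e_i}(\alpha_i)=1$. We claim that
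\begin{equation}
\label{EqMin}
A(\alpha_i)\subset A(\beta)\quad\text{for each girdle $\beta$ of $e_i$.}
\end{equation}
Apply Lemma \ref{LemUncross} to $\alpha_i$ and $\beta$ with $p=s_i$ and $q=s_0$. Both resulting curves separate $s_i$ from $s_0$, and their total length is at most $2\ell$. Hence $\gamma$ is a girdle of $e_i$. It satisfies $A(\gamma)\subset A(\alpha_i)\cap A(\beta)$, so the choice of $\alpha_i$ yields \eqref{EqMin}.

Renumber $P_1,\ldots,P_m$ so that the sizes of the sets $A(\alpha_i)$ are non-decreasing. Suppose $j<i$ and $\omega_{e_i}(\alpha_j)\neq0$. Then $\alpha_j$ is a girdle of $e_i$, so \eqref{EqMin} and the numbering give $A(\alpha_i)=A(\alpha_j)$. This set contains both $i$ and $j$. Now let $\beta$ be a girdle of $(s_i,s_j)$. The set $A(\beta)$ contains exactly one of $i$ and $j$, and $\beta$ is a girdle of the corresponding pair $e_i$ or $e_j$. This contradicts \eqref{EqMin}. Thus $\alpha_1,\ldots,\alpha_m$ form a triangular system.

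\textbf{Step 2: girdles within different classes.}
Let $a\neq b$. We claim that a girdle $\alpha$ of two points $p,q\in P_a$ does not separate any two points of $P_b$.

Suppose it does, say $p'\in P_b\cap D_\alpha(p)$ and $q'\in P_b\cap D_\alpha(q)$. A girdle $\beta$ of $(s_a,s_b)$ has length $\ell$, so it separates no two points of the same class. Hence both $\alpha$ and $\beta$ separate $p$ from $q'$. Apply Lemma \ref{LemUncross} to these two points. The curve $\gamma$ separates $p$ from $q$, and $\gamma'$ separates $q'$ from $p'$. Therefore
$$
\lambda(p,q)+\lambda(p',q')\leq|\alpha|+|\beta|=\lambda(p,q)+\ell,
$$
contrary to $\lambda(p',q')>\ell$.

\textbf{Step 3: assembling the system.}
By induction, each $P_a$ is spanned by a triangular system, all of whose loops are longer than $\ell$. Merge these systems in order of length, preserving the order within each of them. The result is triangular by Step 2. Place the system of Step 1 in front of it. Its loops have length $\ell$, so they separate no pair within a class, and the whole system is triangular. Its pairs form a tree on each class together with a star on $s_0,\ldots,s_m$, and hence a tree on $P$.
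\end{proof}

\begin{Cor}
\label{CorExpand}
Suppose a triangular system $\alpha_1,\ldots,\alpha_g$ spans $P$. For each loop $\gamma$ in $X$ there are unique integers $c_1,\ldots,c_g$ such that $\omega_{pq}(\gamma)=\sum_jc_j\omega_{pq}(\alpha_j)$ for all $p,q\in P$.
\end{Cor}

\begin{proof}
By \eqref{EqAdd} it suffices to impose the equations for the edges $e_i$ of the tree. Their matrix is triangular with ones on the diagonal.
\end{proof}

\section{Contractions onto shortest bases}
\label{SectBases}

We now combine the previous two sections. Virk's conjecture is the implication from (1) to (3) below, in the case of a metric graph.

\begin{Thm}
\label{ThmMain}
Let $X$ be a compact, locally contractible, planar geodesic space, and let $G$ be a non-trivial Abelian group. For a loop $\alpha$ of finite length in $X$ the following are equivalent:
\begin{enumerate}
\item $\alpha$ belongs to a shortest basis of $H_1(X;G)$;
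\item $\alpha$ is a girdle;
\item $\alpha$ is a Jordan curve and there is a contraction $X\to\alpha$;
\item $[\alpha]\in H_1(X;\ZZ)$ is not an integer combination of classes of shorter loops.
\end{enumerate}
\end{Thm}

\begin{proof}
Proposition \ref{PropContr} shows that (2) implies (3). Assume (3). The contraction maps each loop shorter than $\alpha$ to a proper subset of $\alpha$, so it has degree zero on such loops. It has degree one on $\alpha$, and (4) follows.

If $X=S^2$, then (1), (2) and (4) never hold, and hence neither does (3). Otherwise let $P$ contain one point from each component of $S^2\setminus X$. For distinct $p,q\in P$, Theorem \ref{ThmPlane}(1) provides a loop on which $\omega_{pq}$ is non-zero. Approximating it by a piecewise geodesic loop shows that $\lambda(p,q)<\infty$. By Proposition \ref{PropTri}, some triangular system $(e_i,\alpha_i)_{i=1}^g$ spans $P$. By Theorem \ref{ThmPlane}(1) and Corollary \ref{CorExpand}, the $\alpha_i$ form a basis of $H_1(X;\ZZ)$, and hence of $H_1(X;G)$.

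\textbf{(1) implies (2).}
By Lemma \ref{LemCoeff}, any basis of $H_1(X;G)$ consists of $g$ loops $\beta_1,\ldots,\beta_g$, and the matrix $(\omega_{e_i}(\beta_j))$ is non-singular. Some term in the expansion of its determinant is non-zero. Thus there is a permutation $\pi$ with $\omega_{e_{\pi(j)}}(\beta_j)\neq0$ for all $j$, and so
\begin{equation}
\label{EqDom}
|\beta_j|\geq\lambda(e_{\pi(j)})=|\alpha_{\pi(j)}|.
\end{equation}
The sorted lengths of the $\beta_j$ therefore dominate those of the $\alpha_j$ term by term. In particular, the $\alpha_j$ form a shortest basis. If the $\beta_j$ form a shortest basis as well, the two sequences agree, so each inequality \eqref{EqDom} is an equality. This says that $\beta_j$ is a girdle of $e_{\pi(j)}$.

\textbf{(4) implies (1).}
Write $[\alpha]=\sum_jc_j[\alpha_j]$. This class is non-zero by (4), so there is a largest index $i$ with $c_i\neq0$. Triangularity gives $\omega_{e_i}(\alpha)=c_i$, and thus $|\alpha|\geq|\alpha_i|$. A strict inequality would contradict (4). Hence $\alpha$ is a girdle of $e_i$, and $c_i=\pm1$ by Lemma \ref{LemGirdle}. Replacing $\alpha_i$ by $\alpha$ gives a basis of $H_1(X;\ZZ)$ with the same lengths, which is a shortest basis of $H_1(X;G)$.
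\end{proof}

Inequality \eqref{EqDom} also shows that in these spaces a basis is shortest precisely when its total length is minimal. The theorem thus holds for either customary meaning of a shortest basis.

\section{Odd-dimensional bars}
\label{SectBars}

In this section we pass to persistent homology, and we no longer assume local contractibility. Separate contractions onto two loops do not by themselves show that the two footprints are independent. Triangularity supplies this.

\begin{Thm}
\label{ThmSplit}
Let $\alpha_1,\ldots,\alpha_g$ be a triangular system in a compact planar geodesic space $X$. For each Abelian group $G$ and each $n\geq1$, the inclusions induce a split injection of persistence modules
$$
\bigoplus_{i=1}^g\{H_n(\Rips(\alpha_i,r);G)\}_{r>0}\longrightarrow\{H_n(\Rips(X,r);G)\}_{r>0}.
$$
\end{Thm}

\begin{proof}
Denote this morphism by $J$. Let $f_i\colon X\to\alpha_i$ be the contraction given by Proposition \ref{PropContr} for the pair $e_i$. Together the $f_i$ induce a morphism $R$ in the opposite direction. The $(i,j)$ entry of $RJ$ is induced by $f_i|_{\alpha_j}$. It is the identity for $j=i$, and it factors through the homology of $\Rips(\RR,r)$ for $j<i$.

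The complex $\Rips(\RR,r)$ is contractible. Indeed, each finite subcomplex lies in the Rips complex of a finite set whose consecutive gaps are less than $r$. The latter collapses to a point by repeated removal of the leftmost vertex, whose link is a simplex.

It follows that $RJ$ is triangular with identities on the diagonal. It is thus an automorphism, and $(RJ)^{-1}R$ is a left inverse of $J$.
\end{proof}

We next show that triangular systems account for all of the one-dimensional persistence. We use samples of loops as in \cite{V1}. An \textbf{$r$-sample} of a loop is the edge loop in $\Rips(X,r)$ determined by a subdivision into paths of diameter less than $r$. Its homology class does not change when the subdivision is refined, so it depends only on the loop.

\begin{Prop}
\label{PropOnto}
For each $r_0>0$ there is a triangular system for which the map of Theorem \ref{ThmSplit} is an isomorphism in dimension $n=1$ at all scales $r\geq r_0$.
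\end{Prop}

\begin{proof}
It suffices to prove surjectivity for $G=\ZZ$. Each edge loop in $\Rips(X,r)$ is an $r$-sample of a piecewise geodesic loop. Hence $H_1(\Rips(X,r);\ZZ)$ is generated by samples of loops of finite length. These may be refined to $r_0$-samples, so we may assume $r=r_0$.

By compactness there is $\delta>0$ such that points of $X$ at spherical distance less than $3\delta$ are at distance less than $r$ in $d$. Triangulate $S^2$ by simplices of spherical diameter less than $\delta$. Let $N$ be the union of the closed simplices meeting $X$; it is a connected subcomplex. For each vertex $v$ of $N$ choose $\nu(v)\in X$ at spherical distance less than $\delta$ from $v$. This defines a simplicial map $\nu\colon N\to\Rips(X,r)$.

Let $\gamma$ be a loop in $X$. Choose a subdivision $(t_j)$ which gives an $r$-sample and is so fine that each $\gamma([t_{j-1},t_{j+1}])$ lies in the open star of a vertex $v_j$ of $N$. Then $\gamma$ is homotopic in $N$ to the edge loop $(v_j)$. The points $\gamma(t_j)$, $\gamma(t_{j+1})$, $\nu(v_j)$ and $\nu(v_{j+1})$ have pairwise spherical distances less than $3\delta$, so they span a simplex of $\Rips(X,r)$. Hence $\nu_*$ maps $[\gamma]\in H_1(N;\ZZ)$ to the class of the $r$-sample of $\gamma$.

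If $N=S^2$, it follows that $H_1(\Rips(X,r);\ZZ)=0$, and we take the empty system. Otherwise choose one point in each component of $S^2\setminus N$. On these points the condition $\lambda(p,q)=\infty$ is an equivalence relation. Let $P$ be a set of representatives, and take a triangular system spanning $P$.

Given a loop $\gamma$ of finite length, take the integers $c_j$ of Corollary \ref{CorExpand}. If $\lambda(p,q)=\infty$, then $\omega_{pq}$ vanishes on all loops of finite length in $X$. Thus $\gamma$ and $\sum_jc_j\alpha_j$ have equal winding numbers for all pairs of the chosen points. By Theorem \ref{ThmPlane}(1) they are homologous in $N$. Applying $\nu_*$, we express the sample of $\gamma$ through the samples of the $\alpha_j$, which lie in the complexes $\Rips(\alpha_j,r)$.
\end{proof}

\begin{Thm}
\label{ThmBars}
Let $X$ be a compact planar geodesic space, and fix a field of coefficients. Suppose the bar $(0,\ell/3]$ has multiplicity $m$ in the one-dimensional Rips barcode of $X$. Then for each $k\geq1$ the bar
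$$
\left(\frac{k\ell}{2k+1},\frac{(k+1)\ell}{2k+3}\right]
$$
has multiplicity at least $m$ in the $(2k+1)$-dimensional Rips barcode of $X$.
\end{Thm}

\begin{proof}
Apply Proposition \ref{PropOnto} with $r_0<\ell/3$. The loops of the resulting system are geodesic circles, so by Theorem \ref{ThmAA} at least $m$ of them have length $\ell$. Each of these contributes the bar $I_k(\ell)$ by Theorems \ref{ThmAA} and \ref{ThmSplit}.
\end{proof}

\begin{Ex}
Let $X$ be the Sierpi\'nski gasket with side $1$ and its path metric. For each $n\geq1$ it has $3^{n-1}$ triangular holes of perimeter $3\cdot2^{-n}$. The nearest point projection of the plane onto the closure of a hole is $1$-Lipschitz. Hence the boundary of the hole is a girdle of $(p,\infty)$, where $p$ is its center. Any finitely many such boundaries, sorted by length, form a triangular system. By Theorem \ref{ThmSplit}, the $(2k+1)$-dimensional barcode contains $I_k(3\cdot2^{-n})$ at least $3^{n-1}$ times, for all $k\geq0$ and $n\geq1$.
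\end{Ex}

\section{\v Cech complexes and closed filtrations}
\label{SectCech}

The closed Rips complex consists of the finite subsets of diameter at most $r$. The open and closed \v Cech complexes are the nerves of the families of open and closed $r$-balls.

\begin{Prop}
Theorem \ref{ThmSplit} also holds for closed Rips complexes and for open and closed \v Cech complexes.
\end{Prop}

\begin{proof}
The proof uses only that $1$-Lipschitz maps induce maps of filtrations and that the complexes of $\RR$ are contractible. The first property holds for all three constructions. The second follows from the same collapse, since the \v Cech complexes of $\RR$ are its Rips complexes at twice the scale.
\end{proof}

Combining this with the computations of \cite{AA} for the circle, we see that each loop of length $\ell$ in a triangular system contributes its own bar
$$
\left(\frac{k\ell}{2(k+1)},\frac{(k+1)\ell}{2(k+2)}\right]
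$$
to the $(2k+1)$-dimensional open \v Cech barcode. Classes that live at a single scale are retained as well. For $k\geq1$, the $2k$-dimensional homology of the closed Rips complex of $X$ at scale $k\ell/(2k+1)$ has uncountable dimension over any field.

\section{Non-planar graphs}
\label{SectNon}

In this section we show that planarity cannot be relaxed for graphs. As in Akopyan's example \cite[Example 5.4]{V3}, the obstruction is a short loop that would have to be wrapped twice around the target. We will use that a loop of finite length in a metric graph is homologous to a sum of cycles, i.e., Jordan curves, of no greater total length.

\begin{Thm}
\label{ThmConverse}
Let $\Gamma$ be a finite connected graph and $G$ a non-trivial Abelian group. Then $\Gamma$ is planar if and only if, for each choice of positive edge lengths, it admits a contraction onto each loop of each shortest basis of $H_1(\Gamma;G)$.
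\end{Thm}

\begin{proof}
One direction is contained in Theorem \ref{ThmMain}. For the other, call a basis $\beta_1,\ldots,\beta_n$ of $H_1(\Gamma;\ZZ)$, sorted by length, \emph{greedy} if each cycle shorter than $\beta_i$ is an integer combination of $\beta_1,\ldots,\beta_{i-1}$. In that case Lemma \ref{LemCoeff} shows that any basis of $H_1(\Gamma;G)$ has at most $i-1$ loops shorter than $\beta_i$. A greedy basis is therefore shortest. We construct greedy bases containing a loop that admits no contraction.

\textbf{The graph $K_{3,3}$.}
Take the vertex set $\ZZ/6$, with edges $\{i,i+1\}$ of length $2$ and edges $\{i,i+3\}$ of length $1$. Call the three cycles $(i,i+1,i+4,i+3)$ faces. They have length $6$, and all other cycles have length at least $7$. Let $\alpha=(0,1,2,3)$ and $\rho=(0,1,2,3,4,5)$, so that $|\alpha|=7$ and $|\rho|=12$.

\textbf{The graph $K_5$.}
Take the vertex set $\ZZ/5$, with edges $\{i,i+1\}$ of length $2$ and edges $\{i,i+2\}$ of length $3$. Call the five cycles $(i,i+1,i+2)$ faces. They have length $7$, and all other cycles have length at least $8$. Let $\alpha=(0,2,4)$ and $\rho=(0,2,4,1,3)$, so that $|\alpha|=8$ and $|\rho|=15$.

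In both cases, filling in the faces produces a M\"obius band with boundary $\rho$, whose first homology is generated by $\alpha$. The faces and $\alpha$ thus generate the first homology of the graph. Their number equals its rank, which is $4$ or $6$, so they form a basis. This basis is greedy. A contraction onto $\alpha$ would have degree zero on the faces, as they are shorter than $\alpha$. It would then have degree $\pm2$ on $\rho$. This is impossible, since $|\rho|<2|\alpha|$.

\textbf{The general case.}
By Kuratowski's theorem, a non-planar graph $\Gamma$ contains a subdivision $\Gamma_0$ of one of these two graphs. Distribute the above lengths over the edges of $\Gamma_0$. Add the remaining edges $b_1,b_2,\ldots$ one at a time so that each $\Gamma_j=\Gamma_{j-1}\cup b_j$ is connected. Make $b_j$ longer than the total length of $\Gamma_{j-1}$.

Start with the above basis for $\Gamma_0$. Whenever both ends of $b_j$ lie in $\Gamma_{j-1}$, append a shortest cycle of $\Gamma_j$ through $b_j$. This produces a basis of $H_1(\Gamma;\ZZ)$, sorted by length. A cycle of $\Gamma$ that is shorter than some cycle of $\Gamma_j$ lies in $\Gamma_j$. If it is shorter than the cycle appended for $b_j$, it also avoids $b_j$, and so lies in $\Gamma_{j-1}$. Hence the basis is greedy. The computation of degrees on the faces and on $\rho$ again rules out a contraction onto $\alpha$.
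\end{proof}

One might hope that a basis loop keeps its footprint even when no contraction exists. The last example shows that it need not. As in the homotopy height estimate of \cite{V2}, we kill a class by sliding a loop through a family of loops that are not much longer.

\begin{Prop}
\label{PropShort}
There are a metric graph $X$ and a geodesic circle $\alpha\subset X$ of length $1$, belonging to a shortest homology basis over every field, such that the inclusion
$$
S^3\simeq\Rips(\alpha,0.395)\hookrightarrow\Rips(X,0.395)
$$
is null-homotopic.
\end{Prop}

\begin{proof}
Put $M=1000$ and $S=\RR/\ZZ$, and call the multiples of $1/M$ in $S$ grid points. Take circles $C_0,\ldots,C_M$ with constant speed parametrizations $\iota_j\colon S\to C_j$. Let $\alpha=C_0$ have length $1$, and let the others have length $1.17$. For each grid point $x$ add the following edges:
\begin{itemize}
\item an edge of length $1/M$ from $\iota_j(x)$ to $\iota_{j+1}(x)$, for each $j<M$;
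\item a \emph{chord} of length $0.39$ from $\iota_M(x)$ to $\iota_M(x+t)$, for each multiple $t$ of $1/M$ with $0<t\leq0.402$.
\end{itemize}
Let $X$ be the resulting graph. Define $u\colon X\to S$ by $u(\iota_j(x))=x$, extended as a constant over the edges of the first kind and with increment $t$ along each chord.

Suppose $u$ has non-zero degree on a cycle that uses $m$ chords. If $m=0$ or $m\geq3$, the cycle has length at least $1$. Let $m\in\{1,2\}$. If the cycle meets $C_0$, its length is at least $2$. If it does not, its length is at least
$$
0.39\,m+1.17\,(1-0.402\,m)>1.
$$
Thus $u$ has degree zero on all loops shorter than $\alpha$, and degree one on $\alpha$. Over any field, $\alpha$ is therefore not a combination of shorter loops, and so it can be chosen in the greedy construction of a shortest basis. It is a geodesic circle, since a shortcut would split it into two shorter loops.

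If $d_S(x,x')<0.335$ and $|i-j|\leq1$, then
$$
d(\iota_i(x),\iota_j(x'))<1.17\cdot0.335+\frac{1.17+1}{M}<0.395.
$$
Hence the $\iota_j$ define simplicial maps $\Rips(S,0.335)\to\Rips(X,0.395)$, and consecutive ones are contiguous. In particular, $\iota_0$ is homotopic to $\iota_M$.

If $d_S(x,x')<0.401$, then the grid points nearest to $x$ and $x'$ either coincide or are joined by a chord. Thus $d(\iota_M(x),\iota_M(x'))\leq0.39+1.17/M<0.395$. The map $\iota_M$ therefore factors through $\Rips(S,0.401)\simeq S^5$. Its domain is homotopy equivalent to $S^3$, so $\iota_M$ and $\iota_0$ are null-homotopic. By Theorem \ref{ThmAA}, the inclusion $\Rips(S,0.335)\hookrightarrow\Rips(S,0.395)$ is a homotopy equivalence, and the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA}
Adamaszek, M., Adams, H.:
\emph{The Vietoris--Rips complexes of a circle},
Pacific J. Math. 290 (2017), 1--40.

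\bibitem{Glue}
Adamaszek, M., Adams, H., Gasparovic, E., Gommel, M., Purvine, E., Sazdanovic, R., Wang, B., Wang, Y., Ziegelmeier, L.:
\emph{On homotopy types of Vietoris--Rips complexes of metric gluings},
J. Appl. Comput. Topol. 4 (2020), 425--454.

\bibitem{BBI}
Burago, D., Burago, Y., Ivanov, S.:
\emph{A Course in Metric Geometry},
American Mathematical Society, 2001.

\bibitem{Gas}
Gasparovic, E., Gommel, M., Purvine, E., Sazdanovic, R., Wang, B., Wang, Y., Ziegelmeier, L.:
\emph{A complete characterization of the one-dimensional intrinsic \v Cech persistence diagrams for metric graphs},
in: Research in Computational Topology, Springer, 2018.

\bibitem{GH}
Gomory, R.E., Hu, T.C.:
\emph{Multi-terminal network flows},
J. Soc. Indust. Appl. Math. 9 (1961), 551--570.

\bibitem{Gro}
Gromov, M.:
\emph{Metric Structures for Riemannian and Non-Riemannian Spaces},
Birkh\"auser, 1999.

\bibitem{Han}
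Haney, S., Liaee, M., Maggs, B.M., Panigrahi, D., Rajaraman, R., Sundaram, R.:
\emph{Retracting graphs to cycles},
Proceedings of ICALP 2019.

\bibitem{HM}
Hartvigsen, D., Mardon, R.:
\emph{The all-pairs min cut problem and the minimum cycle basis problem on planar graphs},
SIAM J. Discrete Math. 7 (1994), 403--418.

\bibitem{Hat}
Hatcher, A.:
\emph{Algebraic Topology},
Cambridge University Press, 2002.

\bibitem{Hopf}
Hopf, H.:
\emph{\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege},
Comment. Math. Helv. 9 (1937), 303--319.

\bibitem{Ker}
Ker\'ekj\'art\'o, B.:
\emph{Vorlesungen \"uber Topologie I},
Springer, 1923.

\bibitem{LMO}
Lim, S., M\'emoli, F., Okutan, O.B.:
\emph{Vietoris--Rips persistent homology, injective metric spaces, and the filling radius},
Algebr. Geom. Topol. 24 (2024), 1019--1100.

\bibitem{Qui}
Quilliot, A.:
\emph{A retraction problem in graph theory},
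Discrete Math. 54 (1985), 61--71.

\bibitem{V1}
Virk, \v Z.:
\emph{1-dimensional intrinsic persistence of geodesic spaces},
J. Topol. Anal. 12 (2020), 169--207.

\bibitem{V2}
Virk, \v Z.:
\emph{Footprints of geodesics in persistent homology},
arXiv:2103.07158.

\bibitem{V3}
Virk, \v Z.:
\emph{Contractions in persistence and metric graphs},
arXiv:2201.11478.

\end{thebibliography}
\end{document}
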